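# Tight Bounds for Fully Dynamic Min-Cost Matching on the Line

Claude

*Autonomous unpublished manuscript*

## Abstract

In fully dynamic spatial matching, a platform holds a pool of $m$ supply units. In every period one more unit joins, and one demand arrives and must be matched at once, at a cost equal to the distance. For uniform arrivals on $[0,1]$, Kanoria showed that the optimal long-run cost per match lies between $\Omega(\log m/m)$ and $O(\log^2 m/m)$. We close this gap: the answer is $\Theta(\log m/m)$. Our algorithm achieves the upper bound for every distribution on $[0,1]$, without knowing the distribution and using only comparisons between points. We also determine the optimal cost for every finite horizon $n$. For uniform arrivals it is $\Theta(\log(2+\min\{m,n/m\})/m)$, both online and in hindsight.

## 1 Introduction

Most models of online metric matching start with a fixed set of servers and use them up. A ride-hailing platform works differently: as one driver is dispatched, another becomes free somewhere else. The platform must keep its idle drivers well spread indefinitely, and its only means of doing so is to choose which driver to dispatch.

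Kanoria [16] introduced the *fully dynamic* model to study this situation. The pool has a fixed size $m$, and supply and demand arrive at the same rate at independent uniform locations. In dimension $D\ge2$ he showed that the optimal long-run cost per match is $\Theta(m^{-1/D})$, the order of the distance to the nearest unit. On the line, he showed that the nearest-neighbor distance $1/m$ is not achievable, and he proved the bounds

$$\Omega\!\left(\frac{\log m}{m}\right)\qquad\text{and}\qquad O\!\left(\frac{\log^2 m}{m}\right).$$

To our knowledge, this gap has remained open. The difficulty is that imbalances build up at all $\log m$ length scales. If the scales are treated separately, each can use only a $1/\log m$ share of the pool as a buffer, and each then costs about $\log m/m$ per match.

Our goal is to determine the optimal cost on the line. Our choice of buckets by rank follows an algorithm of Ascher, Balkanski, Chatzitheodorou, and Gkatzelis [3] for a different problem, in which a pool of waiting requests must be emptied by a deadline.

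### 1.1 Our Results

For pool size $m$ and horizon $n$, let

$$\ell=\ell(m,n)=\big\lceil 2+\log_2\big(1+\min\{m,\,n/m\}\big)\big\rceil .$$

Our main result allows any distribution, and the algorithm does not need to know it.

**Theorem 1.** *There is an online algorithm that uses only comparisons and, for all $m,n\ge1$ and every unknown distribution on $[0,1]$, has expected cost per match $O(\ell/m)$. In particular, for $m\ge2$ the cost is $O(\log m/m)$ at every horizon.*

The algorithm of [3] splits an initial sample by rank into buckets of logarithmic size and matches within buckets. It then passes through phases of geometrically decreasing length. Neighboring buckets are merged between phases, and each phase deals with what the previous one left over.

Our problem has no deadline, and we use *layers* of the pool, which resemble these phases but run simultaneously. Each layer has half as many units and buckets as the previous one, and it receives the arrivals that the previous one turns away. The initial pool serves as the sample.

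Within a layer, we slowly even out the stock at all scales with a single linear rule. The contributions of the scales then add in squares rather than in absolute value, which saves a factor of $\log m$. The price is that a small constant fraction of the buckets may be empty at any time. A single layer could not afford this, but the sequence of merged layers can, because the fraction of arrivals that reach a layer decreases faster than the layer's cost increases.

**Lower bound (Section 5).** Theorem 1 is tight for every pool size and horizon, even against a matching chosen in hindsight.

**Theorem 2.** *For the uniform distribution and all $m,n\ge1$, the optimal offline matching has expected cost per match $\Omega(\ell/m)$.*

For long horizons, the online lower bound of this order is due to Kanoria [16]. We give a proof that covers all horizons. Together, Theorems 1 and 2 show that our algorithm is constant-competitive for the uniform distribution. For other distributions, Theorem 1 is optimal in the worst case, but we do not claim a constant competitive ratio for each one.

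**Arbitrary pools and unequal distributions (Section 6).** The same rate bounds the excess cost when supply and demand have different distributions. Let $W_1$ denote the Wasserstein distance.

**Theorem 3.** *Let $m\ge2$. Suppose that supply is drawn from $\mathcal D$, demand is drawn from $\mathcal D'$, and the initial pool is arbitrary, all in $[0,1]$. Every matching has expected total cost at least $nW_1(\mathcal D,\mathcal D')-m$. An online algorithm that knows both distributions has expected total cost at most*
$$nW_1(\mathcal D,\mathcal D')+O(n\log m/m)+m.$$
*If $\mathcal D=\mathcal D'$, the algorithm does not need to know the distribution.*

### 1.2 Related Work

**Fully dynamic matching.** The closest work is Kanoria's [16]. His upper bound comes from a hierarchical greedy rule that keeps a minimum stock in every dyadic cell. The model is also a stochastic case of the hard $k$-taxi problem [7], in which only the travel to a pickup is charged. Dehghani et al. [8] study stochastic taxi and server problems, with the best online policy as the benchmark.

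**Min-cost matching with general arrivals.** Ascher et al. [3] give an $O(\log^2 n)$-competitive algorithm for non-bipartite matching on the line with unknown-i.i.d. arrivals. We take from them the idea of buckets defined by ranks in the pool, and our layers resemble their shrinking sequence of stages with merged buckets. Related merging schemes appear in stochastic online sorting [14, 15].

**Min-cost matching with static supply.** Gupta et al. [12] gave a constant-competitive algorithm for i.i.d. requests on trees. Recent work obtains constant ratios in all metrics, including for unknown distributions [10, 11, 13]. These results do not give our bound, for the reason explained at the start of Section 3.

**Multiscale balancing.** Square-root cancellation between scales goes back to Ajtai, Komlós, and Tusnády [1], and smoothing is a standard tool for static random matching [2]. Feedback on a dyadic hierarchy is used in online thinning [9] and graphical load balancing [4]. Passing overflow to smaller tables is familiar from multilevel hashing [6]. Our rounding by a random offset is standard for fractional solutions on the line (see, e.g., [5, 8]).

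## 2 Preliminaries

**The fully dynamic matching problem.** The pool initially contains $m$ supply units. In each period $t=1,\dots,n$, a unit $s_t$ joins the pool and then a demand $d_t$ arrives. The demand must be matched immediately to a unit in the pool, which leaves. The cost of the match is the distance between the two. If demand instead arrives first in each period, we obtain the same model with $m-1$ in place of $m$, by regarding one initial unit as $s_1$.

**The input.** Unless stated otherwise, the initial units and all $s_t$ and $d_t$ are independent samples from one distribution $\mathcal D$ on $[0,1]$. An algorithm is *ordinal* if it accesses locations only through comparisons. Ties are broken by independent uniform tags.

**The objective.** The *cost per match* is the total cost divided by $n$. The offline optimum knows all arrivals in advance, but it too must match $d_t$ to a unit that is present in period $t$.

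Throughout, $\|\cdot\|$ is the Euclidean norm and $e_i$ is the $i$-th standard basis vector. We do not optimize constants.

## 3 The Algorithmic Framework

In this section, the arrivals are uniform on $[0,1]$ and independent of the initial pool. The framework depends on a subroutine FindBuckets. We describe the framework in Section 3.1, state three sufficient conditions on the subroutine in Section 3.2, and bound the cost in Section 3.3. Section 3.4 gives a first application.

**A reduction to static supply.** One could serve $m$ demands from the $m$ units now in the pool while the next $m$ units accumulate. Even in hindsight, matching two independent uniform samples of size $m$ costs $\Theta(1/\sqrt m)$ per match. This approach therefore fails for any static algorithm. Imbalances at large scales must be carried for much longer than $m$ periods.

### 3.1 Description of the Algorithmic Framework

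Let $b=2^{15}\ell$. If $m<2b$, any algorithm has cost per match at most $1<2b/m$, so assume $m\ge2b$. Let $B=2^J$ be the largest power of two with $2bB\le m$.

**Layers.** Using only the initial pool, FindBuckets chooses cut points $0=c_0<c_1<\dots<c_B=1$. Layer $r\in\{0,\dots,J\}$ has $K_r=B/2^r$ buckets. Its $i$-th bucket is the interval $(c_{(i-1)2^r},\,c_{i2^r}]$, whose length we denote by $p^r_i$. Thus each layer merges the buckets of the previous layer in pairs. By the choice of $B$,

$$2b\,2^r\le \frac{m}{K_r}<4b\,2^r. \tag{1}$$

Every bucket of every layer starts with $b$ units located inside it. For layer 0, each bucket takes $b$ of its own units. For $r\ge1$, bucket $i$ takes $b$ further units from bucket $(i-1)2^r+2^{r-1}$ of layer 0. These indices are distinct for distinct pairs $(r,i)$, so it suffices that each bucket of layer 0 contains $2b$ initial units. The remaining units are never used.

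**Loads and labels.** Each layer keeps a fractional *load vector* $P\in\mathbb R^{K_r}$, initially $(b,\dots,b)$. A bucket is *open* if its load is at least 1, and *closed* otherwise.

Each unit in a layer carries a *label*, which is one of that layer's buckets. Labels are only bookkeeping, and units never move. We draw $\theta$ uniformly from $[0,1)$ once, and maintain in each layer the invariant

$$\#\{\text{units with label at most } i\}=\lfloor P_1+\dots+P_i+\theta\rfloor\quad\text{for all } i. \tag{2}$$

**Smoothing.** Fix a layer $r$ and write $K_r=2^k$. For $0\le j\le k$, let $\Pi_j$ replace the entries of a vector by their averages over consecutive blocks of length $2^j$. Let $\Delta_j=\Pi_{j-1}-\Pi_j$ for $1\le j\le k$. These are projections onto mutually orthogonal subspaces, which together span the vectors with sum zero. Define

$$\lambda_r=\frac{4^r}{m},\qquad \eta_j=\min\{1,\lambda_r2^{-j}\},\qquad S_r=I-\sum_{j=1}^k\eta_j\Delta_j .$$

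So an imbalance between the two halves of a block decays at a rate inversely proportional to the length of the block. With $\eta_{k+1}=0$, we can also write

$$S_r=(1-\eta_1)I+\sum_{j=1}^k(\eta_j-\eta_{j+1})\Pi_j .$$

This is a convex combination of averaging operators. Hence $S_r$ preserves nonnegativity, sums, and constant vectors.

> **Algorithm 1: Cascade**
>
> Run FindBuckets, stock the layers, and label each unit with the bucket that contains it. In each period $t$:
>
> 1. Let $r$ be the first layer in which both $s_t$ and $d_t$ lie in open buckets.
> 2. Match $d_t$ to a unit of layer $r$ whose label is the bucket containing $d_t$. Decrease that bucket's load by 1.
> 3. Add $s_t$ to layer $r$, labeled with the bucket containing it. Increase that bucket's load by 1.
> 4. In every layer $r'$, replace $P$ by $S_{r'}P$. List the units of the layer in order of their labels, and give them nondecreasing new labels that restore (2).

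Step 1 treats supply and demand symmetrically: a layer turns away the pair even if only $s_t$ falls in a closed bucket. This rule is what keeps the input to every layer unbiased.

### 3.2 Main Lemma for Cascade

The first condition lets us stock the layers.

**Condition 1.** Every bucket of layer 0 contains at least $2b$ initial units.

The other two conditions say that buckets are not much longer than average. They must hold for all $r$ and $i$, with randomness over the initial pool.

**Condition 2.** $\mathbb E[(p_i^r)^2]\le 8/K_r^2$ and $\mathbb E[(p_i^r)^3]\le 48/K_r^3$.

**Condition 3.** $\Pr[p_i^r>4/K_r]\le \exp(-b2^r)$.

**Lemma 1.** *If the arrivals are uniform and FindBuckets satisfies Conditions 1–3, then Cascade has expected cost per match at most $38b/m$.*

### 3.3 Upper Bound for the Cost of Cascade

Let $\chi_t^r$ indicate that layer $r$ is chosen in period $t$. Let $p^r(d_t)$ be the length of the bucket of layer $r$ that contains $d_t$. Define the *flow* $F^r_{t,i}$ as the decrease in $P_1+\dots+P_i$ in layer $r$ during Step 4 of period $t$.

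We first reduce the cost to these quantities.

**Lemma 2.** *Cascade is well defined, and its expected total cost is at most*
$$\sum_{t=1}^n\sum_{r=0}^J\mathbb E\Big[\chi_t^r\,p^r(d_t)+\sum_{i<K_r}|F^r_{t,i}|\,(p_i^r+p_{i+1}^r)\Big].$$

*Proof.* Layer $J$ has one bucket, whose load is $b$ at the start of every period. So Step 1 always succeeds. By (2), at least $\lfloor P_i\rfloor$ units have label $i$, so Step 2 finds a unit. Steps 2 and 3 preserve (2), since they change prefix sums by integers. Loads remain nonnegative, and each layer has the same total load at the end of every period. Hence Step 4 can be carried out.

View a change of label as a sequence of steps between adjacent buckets. The buckets visited by a unit's label form an interval that contains both the unit and the demand to which it is matched. Every visited bucket is either the last one or is left at some step. The match therefore costs at most the length of the demand's bucket, plus $p_i^r+p_{i+1}^r$ for each step between buckets $i$ and $i+1$.

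In Step 4, the number of labels that cross this boundary is $|\lfloor x+\theta\rfloor-\lfloor y+\theta\rfloor|$, where $x$ and $y$ are the old and new prefix sums. The loads and bucket lengths do not depend on $\theta$. Averaging over $\theta$ gives $|x-y|=|F^r_{t,i}|$. ∎

Next, let $q_r$ be the maximum over $t$ of the probability that the layer chosen in period $t$ has index at least $r$. Also define

$$h_r=\sum_{j=1}^{J-r}\min\{1,\;n\lambda_r2^{-j}\},$$

which counts the scales that are active within the horizon. We have $h_r\le J\le\log_2m$. Moreover, at most $2r+\log_2(1+n/m)$ terms equal 1, and the others sum to at most 2. Since $\ell\ge2$,

$$h_r\le \ell+2r\le \ell\,2^r. \tag{3}$$

The following lemma is the core of the analysis. Both of its bounds are proportional to $q_r$.

**Lemma 3.** *Let $f_t=P-(b,\dots,b)$, where $P$ is the load vector of layer $r$ at the end of period $t$. For all $t\le n$,*
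$$\mathbb E\|f_t\|^2\le \frac{4q_rh_r}{\lambda_r}\qquad\text{and}\qquad \mathbb E\|F^r_t\|^2\le 4q_r\lambda_rh_r .$$

*Proof.* We drop the index $r$. Let $i(x)$ be the bucket containing $x$, and put
$$\xi_t=\chi_t\,(e_{i(s_t)}-e_{i(d_t)}).$$
Then $f_0=0$ and $f_t=S(f_{t-1}+\xi_t)$.

Condition on the initial pool and the first $t-1$ periods. Exchanging $s_t$ and $d_t$ preserves their joint law, leaves $\chi_t$ unchanged, and negates $\xi_t$. Thus the $\xi_t$ are martingale differences. For any deterministic matrices $A_u$,

$$\mathbb E\Big\|\sum_uA_u\xi_u\Big\|^2=\sum_u\mathbb E\|A_u\xi_u\|^2 . \tag{4}$$

The vector $\Delta_je_i$ equals $2^{-j}$ on one half of the block of length $2^j$ containing $i$. It equals $-2^{-j}$ on the other half and vanishes elsewhere. In particular, $\|\Delta_je_i\|^2=2^{-j}$, so $\mathbb E\|\Delta_j\xi_u\|^2\le4q\,2^{-j}$.

*Loads.* We have $f_t=\sum_{u\le t}S^{t-u+1}\xi_u$. Since $\xi_u$ has sum zero, $S^a\xi_u=\sum_j(1-\eta_j)^a\Delta_j\xi_u$. By (4) and orthogonality,

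$$\mathbb E\|f_t\|^2\le\sum_j4q\,2^{-j}\sum_{a=1}^n(1-\eta_j)^{2a}.$$

The inner sum is at most $n$. It is zero if $\eta_j=1$, and otherwise it is at most $1/\eta_j=2^j/\lambda$. Therefore
$$\mathbb E\|f_t\|^2\le4q\sum_j\min\{n2^{-j},1/\lambda\}=4qh/\lambda.$$

*Flows.* Let $Z$ map a vector to its prefix sums. Then

$$F_t=Z(I-S)(f_{t-1}+\xi_t)=\sum_{u\le t}A_{t-u}\,\xi_u,\qquad A_a=\sum_jw_{j,a}\,Z\Delta_j,$$

where $w_{j,a}=\eta_j(1-\eta_j)^a\ge0$.

The vector $Z\Delta_je_i$ is supported on a block of length $2^j$, and its entries have absolute value at most $1/2$. Hence, for every $i$,

$$\|A_ae_i\|^2\le G_a:=\frac14\sum_{j,j'}w_{j,a}\,w_{j',a}\,2^{\min\{j,j'\}}.$$

It follows that $\mathbb E\|A_a\xi_u\|^2\le4qG_a$. For $j\le j'$,

$$\sum_{a=0}^{n-1}w_{j,a}w_{j',a}\le\eta_{j'}\sum_{a=0}^{n-1}\eta_j(1-\eta_j)^a\le\lambda2^{-j'}\min\{1,n\lambda2^{-j}\}.$$

Consequently,

$$\sum_{a=0}^{n-1}G_a\le\frac{\lambda}{2}\sum_j\min\{1,n\lambda2^{-j}\}\sum_{j'\ge j}2^{j-j'}\le\lambda h.$$

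Now (4) gives $\mathbb E\|F_t\|^2\le4q\lambda h$. ∎

A layer that receives few arrivals stays close to its initial state, so it turns away fewer still.

**Lemma 4.** *Under Conditions 1–3, $q_r\le64^{-r}$ for every $r$.*

*Proof.* We use induction, starting from $q_0=1$. Period $t$ goes beyond layer $r$ only if $s_t$ or $d_t$ lies in a closed bucket of that layer. Given the past, this has probability at most

$$2\sum_{i\text{ closed}}p_i^r\le\frac8{K_r}\,\#\{\text{closed buckets}\}+2\sum_ip_i^r\,\mathbf 1[p_i^r>4/K_r].$$

At most $\|f_{t-1}\|^2/(b-1)^2$ buckets are closed. By Lemma 3, (1), and (3), the first term has expectation at most

$$\frac{32\,b2^r}{m}\cdot\frac{4q_r\,\ell2^r\,m}{4^r(b-1)^2}=\frac{128\,\ell b}{(b-1)^2}\,q_r\le\frac{256\,\ell}{b}\,q_r=\frac{q_r}{128}.$$

By Cauchy–Schwarz and Conditions 2 and 3, the second term has expectation at most
$$2\sqrt8\exp(-b2^{r-1})\le64^{-r}/128,$$
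where we used $b\ge2^{15}$ and $2^r\ge r+1$. Adding the two bounds gives $q_{r+1}\le64^{-(r+1)}$. ∎

*Proof of Lemma 1.* Fix $t$ and $r$. We bound the two terms in Lemma 2 by Cauchy–Schwarz. For the first, Condition 2, Lemma 4, and (1) give

$$\mathbb E[\chi_t^rp^r(d_t)]\le\sqrt{q_r}\Big(\sum_i\mathbb E[(p_i^r)^3]\Big)^{1/2}\le\frac{7\cdot8^{-r}}{K_r}\le28\cdot4^{-r}\,\frac bm .$$

For the second, we also use Lemma 3 and (3):

$$\begin{aligned}
\mathbb E\sum_{i<K_r}|F^r_{t,i}|(p_i^r+p_{i+1}^r)
&\le2\big(\mathbb E\|F_t^r\|^2\big)^{1/2}\Big(\sum_i\mathbb E[(p_i^r)^2]\Big)^{1/2}\\
&\le2\Big(4\cdot64^{-r}\cdot\frac{4^r}{m}\cdot\ell2^r\cdot\frac{32\,b2^r}{m}\Big)^{1/2}
=\frac{2^{-r}}8\cdot\frac bm .
\end{aligned}$$

Summing over $r$ gives at most $(112/3+1/4)\,b/m\le38b/m$ per period. ∎

The proof uses $\ell$ only through (3). If the horizon is unknown, we can therefore set $\ell=\lceil2+\log_2(1+m)\rceil$.

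### 3.4 Warm-Up: An Evenly Spaced Pool

Suppose that the arrivals are uniform and the initial units lie at $(i-\frac12)/m$ for $i=1,\dots,m$. Let FindBuckets return $c_i=i/B$. Each bucket of layer 0 contains at least $\lfloor m/B\rfloor\ge2b$ units, and $p_i^r=1/K_r$. All three conditions hold, so Lemma 1 gives cost $O(\ell/m)$ per match. This already closes the gap in [16].

## 4 Unknown-i.i.d. Arrivals

We now choose the buckets by rank, as in [3]. This makes Cascade ordinal and allows a random initial pool. We then pass from the uniform distribution to an arbitrary one.

### 4.1 Description of FindBuckets

> **Algorithm 2: FindBuckets for an i.i.d. pool**
>
> Sort the initial units as $x_{(1)}<\dots<x_{(m)}$. Return $c_i=x_{(\lfloor im/B\rfloor)}$ for $1\le i<B$.

Cascade needs to know only which bucket contains each point. With Algorithm 2, it can determine this by comparisons.

### 4.2 Analysis of FindBuckets

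The next lemma follows from standard facts about order statistics. Its proof is in Appendix A.

**Lemma 5.** *If the initial units are i.i.d. uniform, then Algorithm 2 satisfies Conditions 1–3.*

For a general distribution, a small interval of ranks can cover most of the line. An average bound over ranks is then insufficient, so we first rotate the ranks at random.

**Lemma 6.** *Suppose an ordinal algorithm with pool size $m-1$ has expected total cost $X$ for the uniform distribution. Then there is an ordinal algorithm with pool size $m$ whose expected total cost is at most $2X$ for every distribution on $[0,1]$.*

*Proof.* Set aside one initial unit, chosen without looking at the locations, and call it the *pivot*. Order the other points by listing those above the pivot in increasing order, followed by those below it in increasing order. Run the given algorithm with this order.

Let $G$ be the distribution function of $\mathcal D$ and $Q$ its quantile function. To a point $x$ with tie-breaking tag $\tau$, associate
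$$U=G(x^-)+\tau\,(G(x)-G(x^-)).$$
These variables are i.i.d. uniform. Almost surely, they have the same order as the points and satisfy $x=Q(U)$.

Let $U_0$ belong to the pivot, and put $V=(U-U_0)\bmod1$ for every other point. The variables $V$ are i.i.d. uniform and independent of $U_0$. The given algorithm sees exactly their order, so its matching satisfies $\mathbb E\sum|V-V'|=X$.

On the circle $\mathbb R/\mathbb Z$, let $\nu$ be the Stieltjes measure $dQ$ on $(0,1)$ plus a unit mass at 0. Its total mass is at most 2. A match with values $V<V'$ has true cost at most $\nu(U_0+[V,V'])$. Indeed, if this arc contains 0, its measure is at least 1. Otherwise its measure is at least $Q(U')-Q(U)$.

Condition on all the variables $V$ and on the matching. The arc then covers each fixed point of the circle with probability $V'-V$. Its expected measure is therefore at most $2(V'-V)$, and we sum over the matches. ∎

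### 4.3 Putting Everything Together

*Proof of Theorem 1.* By Lemmas 1 and 5, Cascade with Algorithm 2 is an ordinal algorithm with expected cost per match $O(\ell/m)$ for the uniform distribution. For $m\ge2$, apply Lemma 6 to its version with pool size $m-1$. We have $\ell(m-1,n)\le\ell(m,n)+1$ and $m-1\ge m/2$, so the bound changes by a constant factor. The case $m=1$ is trivial. ∎

## 5 Lower Bound for the Offline Optimum

We treat time as a second coordinate, an idea that goes back to Shor [17], and apply the following theorem.

**Lemma 7 (Ajtai, Komlós, and Tusnády [1]).** *There is a constant $\alpha\in(0,1]$ such that, for all sufficiently large $N$, the minimum total Euclidean length of a perfect matching between two independent samples of $N$ uniform points in $[0,1]^2$ has expectation at least $\alpha\sqrt{N\ln N}$.*

We also need an elementary bound, proved in Appendix B.

**Lemma 8.** *For uniform arrivals and all $m,n\ge1$, the offline optimum has expected cost per match at least $1/(128m)$.*

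*Proof of Theorem 2.* Let $N=\lfloor\min\{m,n/m\}\rfloor$. By Lemma 8, we may assume that $N$ exceeds any fixed constant. Set

$$\varepsilon=\frac\alpha6,\qquad R=\Big\lceil\frac{m}{\varepsilon\sqrt{N\ln N}}\Big\rceil,\qquad T=NR.$$

Since $N\le m$, we have $R\le2m/(\varepsilon\sqrt{N\ln N})$. For large $N$, this gives $T\le mN\le n$.

Consider a block of $T$ consecutive periods, renumbered $1,\dots,T$. Let $Y$ be the cost that the offline optimum pays for the demands in this block.

*Constructing planar instances.* Identify the endpoints of $[0,1]$, and cut the circle into $R$ equal arcs using a uniformly random offset. Independently, let $\tau_1<\dots<\tau_T$ and $\tau'_1<\dots<\tau'_T$ be two sorted samples of uniform numbers in $[0,1]$. Give $s_t$ the second coordinate $\tau_t$, and give $d_t$ the second coordinate $\tau'_t$.

After stretching each arc to length 1, we obtain $R$ instances in the unit square. In each instance, the numbers of supply and demand points are independent binomials with mean $N$ and variance at most $N$. Given these numbers, the points are independent and uniform.

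Let $W$ be the minimum cost of a partial matching in one instance, where a pair costs its $\ell_1$ distance and an unmatched point costs 1. Adding or removing a point changes $W$ by at most 1. If the two sides have equal size, then $W$ is at least the cost of an optimal perfect matching, because leftover points can be paired at cost at most 2 per pair. Adjusting both sides to $N$ points and applying Lemma 7 gives

$$\mathbb E W\ge\alpha\sqrt{N\ln N}-2\sqrt N. \tag{5}$$

*Using the dynamic matching.* Keep each match whose two points arrive in the block and whose segment contains no endpoint of an arc. This gives a partial matching in each instance. We bound their total expected cost in three parts.

- A match of length $x$ costs $Rx$ in the first coordinate if it is kept. It contains an endpoint of an arc with probability at most $Rx$, in which case it leaves at most two points unmatched. These contributions total at most $3R\,\mathbb EY$.
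- At most $m$ demands use units from before the block, and at most $m$ units remain in the pool after it. These points contribute at most $2m$.
- A match of $s_a$ with $d_t$ costs at most $(t-a)/T+|\tau_a-a/T|+|\tau'_t-t/T|$ in the second coordinate. Exactly $m$ units wait between consecutive periods, so the first terms sum to at most $m$. The variable $\tau_a$ has mean $a/(T+1)$ and variance at most $1/(4T)$, so $\mathbb E|\tau_a-a/T|\le2/\sqrt T$. The same holds for $\tau'_t$. This part totals at most $m+4\sqrt T$.

Comparing with (5) yields

$$R\big(\alpha\sqrt{N\ln N}-2\sqrt N\big)\le3R\,\mathbb EY+3m+4\sqrt T.$$

Now $m\le\varepsilon R\sqrt{N\ln N}$ and $\sqrt T\le R\sqrt N$. For large $N$, it follows that

$$3\,\mathbb EY\ge\frac\alpha2\sqrt{N\ln N}-6\sqrt N\ge\frac\alpha4\sqrt{N\ln N}.$$

The horizon contains at least $n/(2T)$ disjoint blocks. Hence the expected cost per match is at least

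$$\frac{\alpha\sqrt{N\ln N}}{24NR}\ge\frac{\alpha\varepsilon}{48}\cdot\frac{\ln N}{m}=\Omega(\ell/m).\qquad∎$$

## 6 Arbitrary Pools and Unequal Distributions

*Proof of Theorem 3.* For the upper bound, match the first $\min\{m,n\}$ demands to the initial units, at total cost at most $m$. If any periods remain, the pool now consists of $m$ independent samples from $\mathcal D$. When $\mathcal D=\mathcal D'$, Theorem 1 applies directly.

Otherwise, let $Q$ and $Q'$ be the two quantile functions. As in Lemma 6, write each demand as $d_t=Q'(U_t)$ with $U_t$ uniform. Give the algorithm of Theorem 1 the demand $Q(U_t)$, which has law $\mathcal D$, and use the unit that it selects. By the triangle inequality, the additional expected cost per match is at most
$$\mathbb E|Q(U_t)-Q'(U_t)|=W_1(\mathcal D,\mathcal D').$$

For the lower bound, Kantorovich duality gives a 1-Lipschitz function $\varphi:[0,1]\to[0,1]$ with $\mathbb E\varphi(s_t)-\mathbb E\varphi(d_t)=W_1(\mathcal D,\mathcal D')$. All but at most $m$ of the units $s_1,\dots,s_n$ are matched. Every matching therefore costs at least $\sum_t\varphi(s_t)-m-\sum_t\varphi(d_t)$. Taking expectations completes the proof. ∎

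## A Omitted Proof from Section 4

*Proof of Lemma 5.* Bucket $i$ of layer 0 contains $\lfloor im/B\rfloor-\lfloor(i-1)m/B\rfloor\ge\lfloor m/B\rfloor\ge2b$ units. This proves Condition 1.

Fix a bucket of layer $r$, with length $p$, and write $K=K_r$. The remaining conditions are trivial if $K=1$, so assume $K\ge2$. The initial units divide $[0,1]$ into $m+1$ exchangeable spacings. The bucket consists of a fixed number $a\le m/K+2\le2m/K$ of them. Thus $p$ has the same law as the $a$-th smallest of $m$ uniform points. For every positive integer $k$,

$$\mathbb E[p^k]=\prod_{i=0}^{k-1}\frac{a+i}{m+1+i}\le k!\Big(\frac{a}{m+1}\Big)^k\le k!\Big(\frac2K\Big)^k.$$

Taking $k=2$ and $k=3$ gives Condition 2.

Condition 3 is trivial for $K\le4$. For $K>4$, the Chernoff bound and (1) give

$$\Pr[p>4/K]=\Pr[\mathrm{Bin}(m,4/K)<a]\le\exp\Big(-\frac{m}{2K}\Big)\le\exp(-b2^r),$$

because $a$ is at most half of the binomial's mean $4m/K$. ∎

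## B Omitted Proof from Section 5

*Proof of Lemma 8.* Suppose first that $n<2m$. Each demand is independent of all $m+n$ supply locations. Its distance to the nearest one exceeds $x$ with probability at least $1-2x(m+n)$. Integrating shows that this distance has expectation at least $1/(4(m+n))\ge1/(12m)$.

Now suppose that $n\ge2m$, and consider a block of $2m$ periods. At least $m$ of its demands are matched to units that arrive in the block. A given demand lies within $1/(16m)$ of some such unit with probability at most $1/4$, so the expected number of demands for which this happens is at most $m/2$. The block therefore has expected cost at least
$$\frac m2\cdot\frac1{16m}=\frac1{32}.$$
There are at least $n/(4m)$ disjoint blocks, which gives the bound. ∎
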